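\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ver}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title[Minimal two-spheres with constant K\"ahler angle]{Minimal two-spheres with constant K\"ahler angle in complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolton, Jensen, Rigoli and Woodward conjectured that a minimal two-sphere in $\CP^n$ with constant K\"ahler angle $\theta\neq0,\pi/2,\pi$ has constant curvature, and Li found counterexamples. We prove that the conjecture is true outside a finite set of angles which does not depend on $n$. We determine all the constant angles that occur, and we show that the counterexamples with $|\cos\theta|=1/7$ come from the almost complex two-spheres of $S^6$. There are no other counterexamples when $n\leq17$ or $|\cos\theta|>1/13$. In particular, the conjecture holds in $\CP^n$ if and only if $n\leq9$.
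\end{abstract}

\maketitle

\section*{Introduction}

The K\"ahler angle $\theta$ of a surface in $\CP^n$ measures how far the surface is from being a complex curve. Its importance for minimal surfaces was brought out by Chern and Wolfson \cite{ChernWolfson}. Every minimal two-sphere in $\CP^n$ is a Gauss transform of a rational curve \cite{EellsWood}, and those of constant curvature are the Veronese maps \cite{BandoOhnita,BJRW}, each of which has constant K\"ahler angle. In 1988, Bolton, Jensen, Rigoli and Woodward \cite{BJRW} conjectured the converse: a minimal two-sphere with constant K\"ahler angle is holomorphic, antiholomorphic, totally real or a Veronese map. They confirmed this for $n\leq4$. Mo \cite{Mo} obtained a positive result for angles not too close to $\pi/2$, and there are rigidity theorems under pinching hypotheses (see \cite{FeiJiaoWang,Ohnita}). The conjecture was disproved by Li \cite{Li}, who exhibited families of counterexamples in $\CP^{10}$. This left open which constant angles occur, for which angles and dimensions the conjecture fails, and what the counterexamples are. These are the questions studied here. We allow branch points and make no assumption on ramification or curvature.

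We show that a constant K\"ahler angle is always the angle of a Veronese map (Theorem \ref{Theorem:Angles}). Our main result is that the conjecture holds, in all dimensions at once, for all but finitely many angles (Theorem \ref{Theorem:Finite}). It fails for $\cos\theta=\pm1/7$ because of the group $G_2$. The tangent lines of the directrix of any full almost complex two-sphere in $S^6$ give rise to a minimal sphere with this angle, and all counterexamples with this angle are of that form (Theorem \ref{Theorem:G2}). For $n\leq17$, and also for $|\cos\theta|>1/13$, we obtain a complete classification (Theorem \ref{Theorem:Explicit}), from which it follows that the dimension of Li's examples is the least possible. We do not decide whether $\pm1/7$ are the only exceptional values; see Remark \ref{Remark:Open}.

Following Calabi \cite{Calabi}, we treat $z$ and $\bar z$ as independent variables. The induced metric then has poles along algebraic curves. Near such a curve the harmonic sequence is asymptotic to a Veronese sequence, a phenomenon familiar from the Painlev\'e analysis of the Toda lattice \cite{Flaschka}. We prove that a constant K\"ahler angle forces the curvature to be constant there to a high order, which is governed by the integer zeros of Hahn polynomials. We then build a second Toda chain from the same metric and count its zeros and poles on a line.

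In Section \ref{Section:Preliminaries} we collect what we need about harmonic sequences and almost complex curves. Section \ref{Section:Main} contains the results. The $G_2$ construction is in \ref{Subsection:G2} and the classification theorems are in \ref{Subsection:Classification}. In \ref{Subsection:Note} we state the arithmetic condition which an exceptional angle has to satisfy. The proofs occupy Subsection \ref{Subsection:Proofs}.

\section{Preliminaries: harmonic two-spheres in $\CP^n$}\label{Section:Preliminaries}

Give $\CP^n$ the Fubini--Study metric of holomorphic sectional curvature $4$. The non-constant harmonic maps $S^2\to\CP^n$ are the branched minimal immersions. A map is \emph{full} if its image lies in no hyperplane, and two maps are \emph{congruent} if they differ by a unitary transformation. We write
\[\LL u=\partial_z\partial_{\bar z}\log u.\]

Let $f$ be a polynomial lift of a full holomorphic curve $S^2\to\CP^n$. For $0\leq k\leq n$, its \emph{$k$th Gauss transform} $\phi_k$ is the line spanned by the component of $f^{(k)}$ orthogonal to $f,\dots,f^{(k-1)}$. The maps $\phi_k$ are harmonic, and every full harmonic map $S^2\to\CP^n$ is of this form \cite{EellsWood}. Put $P_0=1$ and
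\[P_j=|f\wedge f'\wedge\dots\wedge f^{(j-1)}|^2\quad(1\leq j\leq n+1),\qquad\gamma_j=\gamma_j(f)=\LL P_j.\]
The following facts can be found in \cite{BJRW}, where the indices are shifted by one. We have $\gamma_0=\gamma_{n+1}=0$ and
\begin{equation}\label{Equation:Toda}
\gamma_j=\frac{P_{j-1}P_{j+1}}{P_j^2},\qquad\LL\gamma_j=\gamma_{j-1}-2\gamma_j+\gamma_{j+1}\qquad(1\leq j\leq n).
\end{equation}
The induced metric and the K\"ahler angle of $\phi_k$ are given by
\begin{equation}\label{Equation:Angle}
ds^2=(\gamma_k+\gamma_{k+1})|dz|^2,\qquad\cos\theta=\frac{\gamma_{k+1}-\gamma_k}{\gamma_{k+1}+\gamma_k}.
\end{equation}
By the Pl\"ucker formulae, the degrees $d_j=\frac1\pi\int_{\CC}\gamma_j$ satisfy $d_{j-1}-2d_j+d_{j+1}\leq-2$.

\begin{example}
The \emph{Veronese curve} in $\CP^n$ has components $\binom nj^{1/2}z^j$, and for it $\gamma_j=j(n+1-j)(1+|z|^2)^{-2}$. When $n=p+q$, we denote its $p$th Gauss transform by $\Ver_{p,q}$. This \emph{Veronese map} has constant curvature, and
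\begin{equation}\label{Equation:VeroneseAngle}
\cos\theta=\frac{q-p}{p+q+2pq}.
\end{equation}
A map is \emph{of Veronese type} if it is congruent to $\Ver_{p,q}\circ R$ for some non-constant rational function $R$.
\end{example}

We shall use two local theorems of Calabi \cite{Calabi}. A full holomorphic curve is determined up to congruence by $\gamma_1$. If it has constant curvature, then up to congruence its image lies in a Veronese curve.

\begin{definition}
A full non-constant harmonic map $\phi:S^2\to\CP^n$ is \emph{slant} if its K\"ahler angle is constant and $0<\cos\theta<1$.
\end{definition}

Complex conjugation in $\CP^n$ changes the sign of $\cos\theta$, so nothing is lost by taking it positive. For a slant map $\phi=\phi_k$ we have $1\leq k\leq n-1$, and we define a number $\kappa>0$ and functions $g$, $K$ by
\begin{equation}\label{Equation:Slant}
\cos\theta=\frac1{2\kappa+1},\qquad\gamma_k=\kappa g,\qquad\gamma_{k+1}=(\kappa+1)g,\qquad K=-\frac{\LL g}{g}.
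\end{equation}
The Gauss curvature of $\phi$ is $2K\cos\theta$. The sequence $d_j$ is strictly concave and $d_0=0$, so $d_k/k>d_{k+1}/(k+1)$; that is,
\begin{equation}\label{Equation:Position}
k<\kappa.
\end{equation}
If $K$ is constant, \eqref{Equation:Toda} shows successively that $\gamma_{k-1},\dots,\gamma_1$ are constant multiples of $g$, so that $f$ has constant curvature. Hence \emph{a slant map is of Veronese type if and only if $K$ is constant}.

We turn to $G_2$. Extend the octonionic cross product of $\mathbb R^7$ bilinearly to $\CC^7$. By a \emph{$G_2$-curve} we mean a full holomorphic curve $\xi:S^2\to\CP^6$ with $\xi\times\xi'=0$. The next result is due to Bryant \cite{Bryant} and to Bolton, Vrancken and Woodward \cite{BVW}; see also \cite[\S3]{Martins}.

\begin{proposition}\label{Proposition:AlmostComplex}
The third Gauss transforms of the $G_2$-curves are exactly the linearly full almost complex curves $S^2\to S^6$, composed with $S^6\to\mathbb RP^6\subset\CP^6$. Every $G_2$-curve satisfies $\gamma_3(\xi)=2\gamma_1(\xi)$.
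\end{proposition}

Let $\alpha_1$ and $\alpha_2$ be the short and the long simple root of $\mathfrak g_2^{\CC}$. We fix Chevalley generators $\sE_i$, $\sF_i=\sE_i^*$, $\sH_i=[\sE_i,\sF_i]$, so that $\alpha_1(\sH_2)=-1$ and $\alpha_2(\sH_1)=-3$. There is an orthonormal basis $v_0,\dots,v_6$ of $\CC^7$ consisting of weight vectors, with $v_0$ of highest weight, such that
\[\sF_1:\ v_0\mapsto v_1,\ \ v_2\mapsto\sqrt2v_3,\ \ v_3\mapsto\sqrt2v_4,\ \ v_5\mapsto v_6,\qquad\sF_2:\ v_1\mapsto v_2,\ \ v_4\mapsto v_5,\]
the remaining basis vectors being sent to zero. The weights of $v_0$ and $v_1$ add up to the highest root, which is not a weight of $\CC^7$. Hence $v_0\times v_1=0$, and $v_0\wedge v_1$ is a highest weight vector of the summand $\mathfrak g_2^{\CC}$ of $\Lambda^2\CC^7$.

\section{Harmonic two-spheres with constant K\"ahler angle}\label{Section:Main}

\subsection{Construction from almost complex curves}\label{Subsection:G2}

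Given a $G_2$-curve $\xi$, regard $\xi\wedge\xi'$ as a full holomorphic curve in its linear span $\CP^n\subset P(\Lambda^2\CC^7)$. We denote the second Gauss transform of this curve by $\phi^\xi$.

\begin{theorem}\label{Theorem:G2}
{\rm(i)} For every $G_2$-curve $\xi$, the map $\phi^\xi:S^2\to\CP^n$ is slant, with $\cos\theta=1/7$ and $10\leq n\leq13$. Its induced metric is $7/4$ times that of the almost complex curve in $S^6$ determined by $\xi$.

{\rm(ii)} Every slant map with $\cos\theta=1/7$ is congruent either to some $\phi^\xi$, or to $\Ver_{1,2}\circ R$ for a rational function $R$.
\end{theorem}

\begin{example}\label{Example:Ten}
For $a>0$, the curve $\xi=\exp\big(z(\sqrt6\,\sF_1+\sqrt{10a}\,\sF_2)\big)v_0$ is a $G_2$-curve. The curve $\xi\wedge\xi'$ is congruent to the rational normal curve in $\CP^{10}$ with components $\sqrt{c_j}\,z^j$, where $c_0,\dots,c_{10}$ are
\[1,\ 10a,\ 45a,\ 120a,\ 135a+75a^2,\ 252a^2,\ 75a^2+135a^3,\ 120a^3,\ 45a^3,\ 10a^3,\ a^4.\]
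In particular $\phi^\xi$ is an immersion. The functions $g=\gamma_1(\xi)$ and $h=\gamma_2(\xi)$ satisfy \eqref{Equation:G2Toda} below. Thus $K=2-h/g$, and $K$ can be constant only if $h/g=5/3$. At $z=0$ we have $h/g=5a/3$, so the curvature is not constant when $a\neq1$. This recovers the existence of counterexamples in $\CP^{10}$, which is due to Li \cite{Li}.
\end{example}

\subsection{Harmonic two-spheres with a given K\"ahler angle}\label{Subsection:Classification}

We first determine the angles that occur.

\begin{theorem}\label{Theorem:Angles}
The K\"ahler angle of a slant map $S^2\to\CP^n$ is given by \eqref{Equation:VeroneseAngle} for some integers $1\leq p<q$ with $p+q\leq n$.
\end{theorem}

Of these infinitely many angles, only finitely many admit anything other than Veronese maps.

\begin{theorem}\label{Theorem:Finite}
There is a finite set $\mathcal E\subset(0,1)$, independent of $n$, such that every slant map $S^2\to\CP^n$ with $\cos\theta\notin\mathcal E$ is of Veronese type.
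\end{theorem}

\begin{theorem}\label{Theorem:Explicit}
Let $\phi:S^2\to\CP^n$ be slant, and suppose that $n\leq17$ or that $\cos\theta>1/13$. Then $\phi$ is of Veronese type or is congruent to $\phi^\xi$ for a $G_2$-curve $\xi$.
\end{theorem}

Together with Theorem \ref{Theorem:G2} and Example \ref{Example:Ten}, this gives two sharp bounds.

\begin{corollary}
A minimal two-sphere in $\CP^n$ with constant K\"ahler angle $\theta\neq0,\pi/2,\pi$ has constant curvature if $n\leq9$, and also if $|\cos\theta|>1/7$. Neither bound can be improved.
\end{corollary}

\subsection{A note on the exceptional angles}\label{Subsection:Note}

By a \emph{pair} we shall mean a pair of integers $(p,q)$ with $1\leq p<q$. We attach to it the numbers
\begin{equation}\label{Equation:Pair}
t=q-p,\qquad b=p+q+1,\qquad\kappa(p,q)=\frac{p(q+1)}{t}=p+\frac{p(p+1)}t.
\end{equation}
The last of these is the value of $\kappa$ for $\Ver_{p,q}$. A pair is determined by $\kappa(p,q)$ and $t$.

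For $0\leq m\leq b-3$, consider the Hahn polynomial
\[Q_m(X)={}_3F_2(-m,\,m+5,\,-X;\ 3,\,3-b;\ 1)\]
with parameters $(2,2,b-3)$. We need two of its standard properties \cite[\S9.5]{KLS}. The first is the difference equation. Put $m_i=i(b-i)$ and define an endomorphism $M$ of $\CC^{b-2}$ by
\begin{equation}\label{Equation:M}
(Me)_i=6e_i-m_{i+2}(e_{i+1}-e_i)-m_{i-1}(e_{i-1}-e_i)\qquad(1\leq i\leq b-2);
\end{equation}
this makes sense because $m_0=m_b=0$. Then the vectors $(Q_{l-3}(i-1))_i$, $3\leq l\leq b$, form a basis of eigenvectors of $M$, with eigenvalues $l(l-1)$. The second is the three-term recurrence: $Q_m(p-1)$ is a non-zero multiple of $H_m(t)$, where $H_0=1$, $H_1=t$ and
\begin{equation}\label{Equation:Recurrence}
H_{m+1}=tH_m-\beta_mH_{m-1},\qquad\beta_m=\frac{m(m+4)\big(b^2-(m+2)^2\big)}{(2m+3)(2m+5)}.
\end{equation}

\begin{definition}
The \emph{order} $s(p,q)$ of a pair is the least $s\in\{3,\dots,b\}$ with $Q_{s-3}(p-1)=0$. If there is no such $s$, we set $s(p,q)=b+1$.
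\end{definition}

Since $t\neq0$ and $b\geq4$, the order is at least $5$. By \eqref{Equation:Recurrence}, the equation $H_{s-3}(t)=0$ reads
\begin{equation}\label{Equation:Curves}
\begin{aligned}
s=5:&\quad b^2=7t^2+9,\\
s=6:&\quad b^2=3t^2+13,\\
s=7:&\quad(b^2-9t^2-17)^2=4(12t^4-3t^2+16),\\
s=8:&\quad(15b^2-55t^2-335)^2=20(44t^4-55t^2+1136).
\end{aligned}
\end{equation}

Theorems \ref{Theorem:Finite} and \ref{Theorem:Explicit} will be deduced from the following criterion, in which primed letters refer to the second pair.

\begin{proposition}\label{Proposition:Criterion}
Let $\phi:S^2\to\CP^n$ be a slant map which is not of Veronese type, and suppose that $\kappa\neq3$. Then there are two distinct pairs with $\kappa(p,q)=\kappa(p',q')=\kappa$ and $b,b'\leq n+1$ whose orders $s$, $s'$ satisfy one of the following conditions:

{\rm(i)} $s=5$, and $s'\leq44$ or $t'=6t$;

{\rm(ii)} $s=6$ and $s'\leq18$;

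{\rm(iii)} $s=7$ and $s'\leq12$;

{\rm(iv)} $s=8$ and $s'\leq10$.
\end{proposition}

\begin{remark}\label{Remark:Open}
We prove that only finitely many $\kappa$ satisfy this condition, and the proof is effective. We have not listed these values, and we do not know whether any of them other than $\kappa=3$ carries a counterexample. The first case left undecided is $\cos\theta=1/13$, $n\geq18$, which comes from the pairs $(3,7)$ and $(4,14)$.
\end{remark}

\subsection{Proof of the main results}\label{Subsection:Proofs}

We begin with the angle $\cos\theta=1/7$, that is, with $\kappa=3$.

\begin{proof}[Proof of Theorem \ref{Theorem:G2}]
(ii) Let $\phi$ be the $k$th Gauss transform of $f$. By \eqref{Equation:Position}, $k\leq2$. If $k=1$, then \eqref{Equation:Toda} gives $\LL g=-2g$, $\gamma_3=3g$ and $\gamma_4=0$. So $n=3$ and $\phi$ is congruent to $\Ver_{1,2}\circ R$.

If $k=2$, put $h=\gamma_1$. As $\gamma_2=3g$ and $\gamma_3=4g$, \eqref{Equation:Toda} gives
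\begin{equation}\label{Equation:G2Toda}
\LL g=h-2g,\qquad\LL h=3g-2h.
\end{equation}
This is the Toda system of $G_2$, and we use its usual zero curvature form. On a disc where $g,h>0$, define $\Omega\in\mathbb R\sH_1+\mathbb R\sH_2$ by $\alpha_1(\Omega)=-\frac12\log g$ and $\alpha_2(\Omega)=-\frac12\log h$. Set
\[N=\sqrt g\,\sF_1+\sqrt h\,\sF_2,\qquad U=\partial_z\Omega+N.\]
The curvature of the $\mathfrak g_2$-valued form $U\,dz-U^*d\bar z$ is $(-2\Omega_{z\bar z}+g\sH_1+h\sH_2)\,dz\wedge d\bar z$. Applying $\alpha_1$ and $\alpha_2$, we see that it vanishes by \eqref{Equation:G2Toda}. So the form equals $\Psi^{-1}d\Psi$ for a map $\Psi$ from the disc to $G_2$.

The line spanned by $\Psi v_0$ is a holomorphic curve $\xi$ whose tangent line is spanned by $\Psi v_0$ and $\Psi v_1$. Hence $\xi\times\xi'=0$ and $\gamma_1(\xi)=g$. By \eqref{Equation:Toda} and \eqref{Equation:G2Toda},
\begin{equation}\label{Equation:Pattern}
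\big(\gamma_1(\xi),\dots,\gamma_6(\xi)\big)=(g,h,2g,2g,h,g),
\end{equation}
so $\xi$ is full. Since $\gamma_1(\xi\wedge\xi')=\gamma_2(\xi)=\gamma_1(f)$, Calabi's theorem provides a linear isometry $J:\CC^{n+1}\to\Lambda^2\CC^7$ with $[Jf]=[\xi\wedge\xi']$ on the disc. Then $Jf$ is decomposable everywhere, and defines a holomorphic plane bundle $\Pi$ over $S^2$. On the disc, $\xi$ is the kernel of $\partial_z:\Pi\to\CC^7/\Pi$. This kernel depends rationally on $z$, so $\xi$ extends to a $G_2$-curve, and $\phi$ is congruent to $\phi^\xi$.

We also note that $10\leq n\leq13$ in this case. Indeed, with $e=v_0\wedge v_1$, the curve $\xi\wedge\xi'$ is spanned by $\Psi e$, which lies in the $14$-dimensional space $\mathfrak g_2^{\CC}$. Moreover $\Psi^{-1}\partial_z^j(\Psi e)$ is the sum of $N^je$ and terms of greater height. As $N$ is a principal nilpotent element and $e$ has height $5$, we have $N^{10}e\neq0$. So the derivatives of orders $0,\dots,10$ are linearly independent.

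(i) Put $g=\gamma_1(\xi)$ and $h=\gamma_2(\xi)$. Proposition \ref{Proposition:AlmostComplex} and \eqref{Equation:Toda} give \eqref{Equation:G2Toda} and \eqref{Equation:Pattern}. For the curve $\xi\wedge\xi'$ we then find $\gamma_1=h$, $\gamma_2=\LL h+2h=3g$ and $\gamma_3=\LL g+6g-h=4g$. By \eqref{Equation:Angle}, $\phi^\xi$ has $\cos\theta=1/7$ and metric $7g|dz|^2$, while the almost complex curve has metric $4g|dz|^2$. The bounds on $n$ were obtained above.
\end{proof}

From now on $\phi=\phi_k$ is an arbitrary slant map. Replace $\bar z$ by an independent variable $w$. The $P_j$ become polynomials in $(z,w)$, the functions $\gamma_j$, $g$ and $K$ become rational, and \eqref{Equation:Toda} and \eqref{Equation:Slant} continue to hold with $\LL=\partial_z\partial_w\log$. We allow separate changes of the coordinates $z$ and $w$. Under these, $\gamma_j$, $g$ and $\LL u$ transform as coefficients of $dz\,dw$, and $K$ is a function. The operator $\LL$ annihilates functions of one variable. Hence $g\,dz\,dw$ is holomorphic at a general point of any line $z=\mathrm{const}$ or $w=\mathrm{const}$ of $\CP^1\times\CP^1$, including the lines at infinity.

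Let $\Gamma$ be any other irreducible curve. Near a general point it is the graph of an invertible function, so after a change of the coordinate $w$ it is given by $x=0$, where $x=z-w$. With $y=(z+w)/2$ we have $\partial_z\partial_w=-\partial_x^2+\frac14\partial_y^2$. We write $O(x^j)$ for a holomorphic multiple of $x^j$. If $u$ has order $m$ along $\Gamma$, then
\begin{equation}\label{Equation:DoublePole}
\LL u=mx^{-2}+O(1).
\end{equation}
We call $\Gamma$ a \emph{polar curve} if $g$ has a pole along it.

\begin{lemma}\label{Lemma:Type}
For each polar curve there is a pair $(p,q)$, called its \emph{type}, with $\kappa(p,q)=\kappa$, $p\leq k$ and $q\leq n-k$, such that
\[g=tx^{-2}+O(1),\qquad\gamma_{k-p+i}=i(b-i)x^{-2}+O(1)\quad(0\leq i\leq b).\]
For $i=0$ and $i=b$ we have, more precisely, $\gamma_{k-p+i}=O(x^{b-1})$.
\end{lemma}

\begin{proof}
Let $o_j\geq0$ be the order of $P_j$ along the curve. We have $o_0=0$, and $o_{n+1}=0$ because $P_{n+1}$ is a function of $z$ times a function of $w$. By \eqref{Equation:DoublePole}, $\gamma_j=o_jx^{-2}+O(1)$. By \eqref{Equation:Toda}, the order of $\gamma_j$ is $o_{j-1}-2o_j+o_{j+1}$ for $1\leq j\leq n$. So this second difference equals $-2$ whenever $o_j\neq0$.

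By \eqref{Equation:Slant}, $o_k=\kappa t$ and $o_{k+1}=(\kappa+1)t$ for some $t>0$. Let $k-p+1,\dots,k+q$ be the maximal run of indices with $o_j\neq0$ that contains $k$ and $k+1$, and put $b=p+q+1$. Then $o_{k-p+i}=i(b-i)$ for $0\leq i\leq b$. In particular $t=q-p$ and $\kappa t=p(q+1)$. Finally, $\gamma_{k-p}$ is either zero or of order $o_{k-p-1}+b-1$, and similarly at the other end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Angles}]
On a general line $w=\mathrm{const}$, $g\,dz$ is a non-zero rational one-form, so it has a pole. Hence there is a polar curve, and Lemma \ref{Lemma:Type} applies.
\end{proof}

The next lemma explains the definition of the order of a pair.

\begin{lemma}\label{Lemma:Order}
Consider a polar curve of type $(p,q)$, and put
\[\hat g=g/t,\qquad D=\hat g^{-1}\partial_z\partial_w,\qquad\psi=2-tK.\]

{\rm(i)} Along the curve, $\psi=O(x^{s(p,q)})$.

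{\rm(ii)} If $s(p,q)=5$ and $(p,q)\neq(1,2)$, then $D\psi+20\psi=O(x^{10})$.
\end{lemma}

\begin{proof}
Write $\gamma_{k-p+i}=(m_i+\eta_i)\hat g$ for $0\leq i\leq b$, where $m_i=i(b-i)$. By Lemma \ref{Lemma:Type} and \eqref{Equation:Slant},
\[\eta_i=O(x^2),\qquad\eta_0,\ \eta_b=O(x^{b+1}),\qquad\eta_p=\eta_{p+1}=0.\]
The equations \eqref{Equation:Toda} become
\begin{equation}\label{Equation:Eta}
\psi+D\log(1+\eta_i/m_i)=\eta_{i-1}-2\eta_i+\eta_{i+1}\qquad(1\leq i\leq b-1).
\end{equation}
Taking $i=p$ gives $\psi=\eta_{p-1}$. We may assume that some $\eta_i$ is not identically zero. Let $s_0\geq2$ be the least order of the $\eta_i$, and put $\nu=\min(2s_0,b+1)$. For $j\geq2$ and any holomorphic function $a$, we have
\begin{equation}\label{Equation:Indicial}
D(ax^j)=-j(j-1)ax^j+O(x^{j+1}).
\end{equation}

Put $e_i=\eta_{i+1}/m_{i+1}-\eta_i/m_i$ for $1\leq i\leq b-2$. Subtracting consecutive equations in \eqref{Equation:Eta}, we obtain
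\[De_i\equiv\eta_{i+2}-3\eta_{i+1}+3\eta_i-\eta_{i-1}\equiv-(Me)_i\pmod{x^\nu},\]
with $M$ as in \eqref{Equation:M}. Expand $e_i=\sum_{l=3}^b\zeta_l\,Q_{l-3}(i-1)$, where $\zeta_l=O(x^2)$. Then
\[D\zeta_l+l(l-1)\zeta_l=O(x^\nu).\]
By \eqref{Equation:Indicial}, either $\zeta_l=O(x^\nu)$ or $\zeta_l$ has order exactly $l$. Now $e_p=0$, that is, $\sum_l\zeta_l\,Q_{l-3}(p-1)=0$. Terms of distinct orders cannot cancel, so
\begin{equation}\label{Equation:Modes}
\zeta_l=O(x^\nu)\quad\text{whenever}\quad Q_{l-3}(p-1)\neq0.
\end{equation}

(i) It suffices to show that $s_0\geq s(p,q)$. This is clear if $s_0\geq b+1$. Otherwise $s_0<\nu$. Since $\eta_p=0$, the functions $\eta_1,\dots,\eta_{b-1}$ have the same linear span as the $\zeta_l$, so some $\zeta_l$ has order $s_0$. Then $l=s_0$, and $Q_{s_0-3}(p-1)=0$ by \eqref{Equation:Modes}.

(ii) Here $b>4$, so $H_2(t)=0$. Thus $t^2=\beta_1$ and $b^2=7t^2+9$, which forces $b\geq11$. Also $p\geq2$, because $Q_2(0)=1$. By the proof of (i), $\nu\geq10$. The recurrence \eqref{Equation:Recurrence} gives
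\[H_3=-\beta_2t,\quad H_4=-\beta_2t^2,\quad H_5=-\beta_2t(t^2-\beta_4),\quad H_6=-\beta_2t^2(t^2-\beta_4-\beta_5).\]
None of these vanishes, since $\beta_2,\beta_5>0$ and $\beta_4=\frac{32}{143}(b^2-36)>\frac17(b^2-9)=t^2$. Hence $\zeta_l=O(x^{10})$ for every $l\neq5$. So, modulo $x^{10}$, the function $\psi=-m_{p-1}e_{p-1}$ is a constant multiple of $\zeta_5$, and the assertion follows.
\end{proof}

We shall also need the fact that the Toda recursion creates no poles. Determinantal formulae with this consequence are known (see \cite{KMNOY}); we include a short proof.

\begin{lemma}\label{Lemma:Wronskian}
Let $\lambda$ and $\mu$ be holomorphic functions on a bidisc. Put $Y_0=1$, $Y_1=\lambda$ and, for as long as $Y_j\not\equiv0$,
\[Y_{j+1}=(\LL Y_j+\lambda\mu)\,Y_j^2/Y_{j-1}\qquad(j\geq1).\]
Then all the $Y_j$ are holomorphic.
\end{lemma}

\begin{proof}
Define holomorphic functions by $W_0=\lambda$ and $W_{i+1}=\partial_zW_i+\lambda I_i$, where $I_i$ is any holomorphic solution of $\partial_wI_i=\mu W_i$. We show by induction that $Y_j$ is the Wronskian of $W_0,\dots,W_{j-1}$ with respect to $w$. Assume this up to some $j\geq1$ with $Y_j\not\equiv0$. Let
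\[L_j=\partial_w^j-(\partial_w\log Y_j)\partial_w^{j-1}+\cdots\]
be the monic operator which annihilates $W_0,\dots,W_{j-1}$. The next Wronskian is $Y_j\,L_jW_j$.

Since $L_j\lambda=0$, we have $L_j\circ\lambda=G\circ\partial_w$ for an operator $G$ of order $j-1$ with leading coefficient $\lambda$. Differentiating $L_jW_i=0$ with respect to $z$ gives
\[\big((\partial_zL_j)-G\circ\mu\big)W_i=-L_jW_{i+1}\qquad(0\leq i\leq j-1).\]
The operator on the left has order at most $j-1$ and annihilates $W_0,\dots,W_{j-2}$. Comparing leading coefficients, we see that it equals $-(\LL Y_j+\lambda\mu)L_{j-1}$. Taking $i=j-1$, we get $L_jW_j=(\LL Y_j+\lambda\mu)Y_j/Y_{j-1}$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Proposition:Criterion}]
By hypothesis, $K$ is not constant. Among the types of the polar curves choose one, $(p,q)$, of least order $s$. Let $\hat g$, $D$ and $\psi$ be defined from this pair as in Lemma \ref{Lemma:Order}. If $s=5$ and some other type has $t'=6t$, then condition (i) holds. We therefore exclude this case.

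\smallskip
\emph{Step 1: an auxiliary Toda chain.} Put $\varepsilon_i=(s-4)i-(s-2)$, $X_0=1$ and $X_1=\hat g$. Define
\[u_i=\LL X_i-\varepsilon_i\hat g\quad(i\geq0),\qquad X_{i+1}=u_iX_i^2/X_{i-1}\quad(i\geq1),\]
stopping if some $u_i$ vanishes identically. Thus $u_0=(s-2)\hat g$ and $u_1=\psi\hat g\not\equiv0$. Since $\varepsilon_i$ is an affine function of $i$, we have $\LL u_i=u_{i-1}-2u_i+u_{i+1}$ for $i\geq1$. For the functions $r_i=u_i/\hat g$ this reads
\begin{equation}\label{Equation:R}
r_{i+1}-2r_i+r_{i-1}=-tK+D\log r_i.
\end{equation}
With $n_i=i(i+1)/2$ we can write
\[X_i=F_i\,\hat g^{\,n_i},\qquad F_i=r_1^{i-1}r_2^{i-2}\cdots r_{i-1}.\]
So $X_i$ transforms as the coefficient of $(dz\,dw)^{n_i}$. We claim that, for $i\geq1$:

(a) $X_i$ is holomorphic wherever $g$ is;

(b) $X_i$ has order at least $\varepsilon_i$ along each polar curve of type $(p,q)$;

(c) if there is a polar curve of another type $(p',q')$, then the recursion never stops, and along that curve $F_i$ is a non-zero constant plus $O(x^{s(p',q')})$.

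To prove (a) and (b), write locally $\hat g=\LL T$. In case (a) we may take $T$ to be a unit, and in case (b) we may take $T$ to be $x$ times a unit. The functions $S_i=X_iT^{-\varepsilon_i}$ satisfy $\LL S_i=u_i$ for $i\geq0$, and $u_i=S_{i+1}S_{i-1}/S_i^2$ for $i\geq1$. In case (a), $S_0$ is a unit, and Lemma \ref{Lemma:Wronskian} applies to $Y_j=S_j/S_0$ with $\lambda=\hat gT^{4-s}$ and $\mu=(s-2)T^{s-4}$. In case (b), $S_0=T^{s-2}$ is holomorphic and $S_1=\hat gT^2$ is a unit. Moreover $S_2=u_1S_1^2/S_0$ is holomorphic, because $u_1=O(x^{s-2})$ by Lemma \ref{Lemma:Order}(i). So Lemma \ref{Lemma:Wronskian} applies to $Y_j=S_{j+1}/S_1$ with $\lambda=S_2/S_1$ and $\mu=S_0/S_1$. In both cases all the $S_i$ are holomorphic, which is the claim.

To prove (c), put $\tau=t'/t\neq1$. By Lemma \ref{Lemma:Order}(i), $tK=2/\tau+O(x^{s(p',q')})$ along the curve. Starting from $r_0=s-2$ and $r_1=2-tK$, equation \eqref{Equation:R} gives inductively
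\[r_i=-\varepsilon_i-i(i+1)/\tau+O(x^{s(p',q')}),\]
provided that none of these constant terms vanishes. For $i=1$, vanishing would mean $\tau=1$. For $i=2$, it would mean $s=5$ and $\tau=6$, which we have excluded. For $i\geq3$ it is impossible, as $\varepsilon_i\geq0$. This proves (c).

\smallskip
\emph{Step 2: counting on a line.} Restrict to a general line $\ell=\CP^1\times\{w_0\}$. It meets the polar curves transversally, at general points. Let $\delta\geq1$ be the number of these points that lie on curves of type $(p,q)$, and let $\delta'$ be the number of the others. The one-form $\hat g\,dz$ on $\ell$ has double poles at these points and no other poles, so it has $2\delta+2\delta'-2$ zeros. The differential $X_i\,dz^{n_i}$ has degree $-i(i+1)$. Let $Z_i$ be the number of its zeros away from the poles of $\hat g\,dz$. By (a), (b) and (c), whenever $X_i$ is defined,
\begin{equation}\label{Equation:Zeros}
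0\leq Z_i\leq i(i+1)(\delta'-1)-\varepsilon_i\delta.
\end{equation}

\smallskip
\emph{Step 3: there is a second type.} Suppose that $\delta'=0$. Since $\varepsilon_2=s-6$, inequality \eqref{Equation:Zeros} for $i=2$ forces $s=5$. Then $\varepsilon_3=0$ and \eqref{Equation:Zeros} fails for $i=3$, so the recursion must stop with $u_2\equiv0$. By \eqref{Equation:R}, this means that
\begin{equation}\label{Equation:First}
D\log\psi=5-3\psi.
\end{equation}
Now put $\Theta=D\psi+20\psi+12\psi^2$. As $\kappa\neq3$, we have $(p,q)\neq(1,2)$. So Lemma \ref{Lemma:Order} gives $\Theta=O(x^{10})$ along every polar curve. On the other hand,
\[\psi=2+\hat g_{zw}\hat g^{-2}-\hat g_z\hat g_w\hat g^{-3}.\]
The terms in $\hat g_z^2\hat g_w^2\hat g^{-6}$ coming from $D\psi$ and from $12\psi^2$ cancel, so $\hat g^5\Theta$ is a polynomial in $\hat g$ and its derivatives. Hence $\hat g^5\Theta\,dz^5$ is holomorphic on the whole of $\ell$, and $\Theta\equiv0$. Combining this with \eqref{Equation:First}, we get
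\[\frac{\psi_{zw}}{\hat g}=A(\psi):=-20\psi-12\psi^2,\qquad\frac{\psi_z\psi_w}{\hat g}=B(\psi):=-25\psi^2-9\psi^3.\]
As $\psi$ is not constant, $\hat g=\psi_z\psi_w/B$. We also have $\partial_w\log\psi_z=(A/B)\psi_w$ and $\partial_z\log\psi_w=(A/B)\psi_z$. Therefore $\LL\hat g=\partial_z(C(\psi)\psi_w)$, where $C=(2A-B')/B$, and so
\[\psi-2=\frac{\LL\hat g}{\hat g}=C'B+CA=\psi-2-\frac{7\psi}{25+9\psi}.\]
This is absurd. Hence $\delta'\geq1$.

\smallskip
\emph{Step 4: the order of the second type.} Let $(p',q')$ have the least order $s'$ among the remaining types, so that $s'\geq s$. Let $i\geq2$. By (b), $F_i$ vanishes at the $\delta$ points of type $(p,q)$. By (c), it does not vanish at the other $\delta'$ points. So $d\log F_i$ is a non-zero one-form on $\ell$. Its poles are simple, and there are at most $\delta+(2\delta+2\delta'-2)+Z_i$ of them. By (c), it has at least $(s'-1)\delta'$ zeros. A one-form on $\ell$ has fewer zeros than poles, so \eqref{Equation:Zeros} gives
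\begin{equation}\tag{$*_i$}
\big(s'-3-i(i+1)\big)\delta'<(3-\varepsilon_i)\delta.
\end{equation}
Inequality $(*_2)$ reads $(s'-9)\delta'<(9-s)\delta$, which shows that $s\leq8$. We now eliminate $\delta$.

If $s=5$, then $(*_6)$ gives $s'<45$.

If $s=6$, then $(*_3)+(*_4)$ gives $2s'<38$.

If $s=7$, then $(*_2)+2(*_3)$ gives $3s'<39$.

If $s=8$, then $3(*_2)+(*_3)$ gives $4s'<42$.

\noindent Finally, both pairs have the given value of $\kappa$ and satisfy $b,b'\leq n+1$, by Lemma \ref{Lemma:Type}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Finite}]
We must show that only finitely many $\kappa$ admit two pairs as in Proposition \ref{Proposition:Criterion}. We use Siegel's theorem, in the effective form due to Baker \cite{Baker}: if $P\in\mathbb Z[t]$ has at least three simple roots, then $Y^2=P(t)$ has only finitely many integer solutions, and they can be bounded effectively.

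Each pair determines $\kappa$, and only finitely many pairs have $b+1\leq44$. So we may assume that $H_{s-3}(t)=0$. Likewise we may assume that either $t'=6t$, or $s'\leq\min(44,b')$ and $H_{s'-3}(t')=0$. The two quartics in \eqref{Equation:Curves} have simple roots, so $s=7$ and $s=8$ allow only finitely many $(p,q)$.

There remain the cases $s=5$ and $s=6$. Put $\rho=2\kappa+1$. For any pair with this value of $\kappa$, \eqref{Equation:Pair} gives
\begin{equation}\label{Equation:Rho}
\rho t\in\mathbb Z,\qquad b^2=t^2+2\rho t+1.
\end{equation}
By \eqref{Equation:Curves}, $\rho=3t+4/t$ if $s=5$, and $\rho=t+6/t$ if $s=6$. In both cases $\rho\leq7t$. Put $\tau=t'/t$. Since $\rho t'$ is an integer, so is $12\tau$.

We claim that $\tau$ is bounded. We may suppose that $\tau\neq6$, so that $H_m(t')=0$ with $m=s'-3\leq41$. By \eqref{Equation:Recurrence}, $t'$ is then an eigenvalue of a symmetric tridiagonal $m\times m$ matrix with zero diagonal, whose off-diagonal entries $\sqrt{\beta_j}$ lie between $0$ and $b'/2$. Hence $t'\leq b'\cos(\pi/42)$. Applying \eqref{Equation:Rho} to the second pair, we get
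\[t'^2\tan^2(\pi/42)\leq b'^2-t'^2=2\rho t'+1\leq15tt',\]
which proves the claim.

So $\tau$ takes only finitely many values, all positive and different from $1$. For each of them, \eqref{Equation:Rho} gives
\[(bb')^2=\begin{cases}(7t^2+9)\big((\tau^2+6\tau)t^2+8\tau+1\big)&\text{if }s=5,\\[2pt](3t^2+13)\big((\tau^2+2\tau)t^2+12\tau+1\big)&\text{if }s=6.\end{cases}\]
The two factors are proportional only if $(\tau-1)(9\tau+7)=0$ in the first case, and only if $(\tau-1)(13\tau+3)=0$ in the second. The right-hand side therefore has four simple roots. After multiplication by $144$, Siegel's theorem leaves finitely many $t$, and hence finitely many $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:Explicit}]
Suppose that $\phi$ is not of Veronese type. By Theorem \ref{Theorem:G2}, it is enough to show that $\kappa=3$. Assume otherwise, and take two pairs as in Proposition \ref{Proposition:Criterion}. If $\cos\theta>1/13$, then $p<\kappa<6$. If $n\leq17$, then $2p+t\leq17$. In both cases $p\leq5$ or $t\leq5$, and we list all such pairs of order at most $8$.

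For $t\leq5$, the equations \eqref{Equation:Curves} have no integer solution with $b\geq14$. So $p\leq5$ in every case. Put $\sigma=s(s-1)$. The equation $Q_{s-3}(p-1)=0$ has no solution for $p=1$, and for $p=2,3,4$ it reads
\begin{equation}\label{Equation:SmallP}
\begin{aligned}
p=2:&\quad\sigma=3q+6,\\
p=3:&\quad12q^2-(8\sigma-60)q+(\sigma-6)(\sigma-12)=0,\\
p=4:&\quad\sigma^3-(15q+38)\sigma^2+(60q^2+330q+432)\sigma=60(q+2)(q+3)(q+4).
\end{aligned}
\end{equation}
For $p=5$ and $s=5,6,7,8$ it becomes the vanishing of, respectively,
\begin{gather*}
3t^2-11t-56,\qquad t^2-11t-54,\\
(q-3)(q^3-39q^2+290q-264),\qquad(q-5)(3q^3-167q^2+1898q-3432),
\end{gather*}
and none of these has an integer root with $q=t+5>5$. We solve \eqref{Equation:SmallP} for $\sigma=20,30,42,56$ and add the six pairs with $b\leq7$. This gives fifteen pairs.

By \eqref{Equation:Pair}, the pairs with a given $\kappa$ correspond to the positive integers $p'<\kappa$ for which $p'(p'+1)/(\kappa-p')$ is an integer. Seven of the fifteen pairs, namely
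\[(1,3),\ (1,4),\ (1,5),\ (2,12),\ (3,18),\ (3,25),\ (4,33),\]
share their value of $\kappa$ with no other pair. The pairs $(1,2)$ and $(2,8)$ have $\kappa=3$. The remaining six are as follows.
\[\begin{array}{c|c|c|l}
(p,q)&s&\kappa&\text{other pairs with this }\kappa\\\hline
(3,7)&5&6&(4,14),\ (5,35)\\
(3,12)&6&13/3&(4,64)\\
(2,3)&7&8&(4,9),\ (5,15),\ (6,27),\ (7,63)\\
(3,5)&7&9&(4,8),\ (6,20),\ (7,35),\ (8,80)\\
(2,4)&8&5&(3,9),\ (4,24)\\
(4,10)&8&22/3&(7,175)
\end{array}\]
Since $\kappa<6$ or $p'+q'\leq17$, the second pair is one of $(4,64)$, $(4,9)$, $(4,8)$, $(3,9)$ and $(4,24)$. For $(3,9)$, the roots of \eqref{Equation:SmallP} are $\sigma=24$ and $\sigma=66$. For the other four, the cubic in \eqref{Equation:SmallP} has one root in each of the following open intervals.
\[\begin{array}{c|l}
(4,8),\ (4,9)&(12,20),\ (42,56),\ (90,110)\\
(4,24)&(42,56),\ (110,132),\ (210,240)\\
(4,64)&(90,110),\ (272,306),\ (600,650)
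\end{array}\]
The endpoints of each interval are consecutive numbers of the form $l(l-1)$. So in all five cases no root has that form, and $s'=b'+1$. Thus $(s,s')$ is one of $(6,70)$, $(7,15)$, $(7,14)$, $(8,14)$ and $(8,30)$. Each of these contradicts Proposition \ref{Proposition:Criterion}.
\end{proof}

\end{document}
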